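\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\FD}{{\mathfrak{D}}}
\newcommand{\CO}{{\cal O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Cons}[Thm]{Construction}
\renewcommand{\theequation}{\theThm}
\newenvironment{Eq}{\stepcounter{Thm}\begin{equation}}{\end{equation}\ignorespacesafterend}
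\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{Monodromy of Hyperelliptic Curves\\ over $2$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a hyperelliptic curve of genus $g$ over a finite extension of~$\BQ_2$, with the Galois action on its $\ell$-adic Tate module for an odd prime~$\ell$. We prove that the possible images of wild inertia are precisely the $2$-subgroups of $Q_8\wr S_g$, which are the same groups as for arbitrary abelian varieties of dimension~$g$. Over any given $2$-adic field we also determine the genera in which the Tate module can be absolutely irreducible. With wild ramification every genus occurs, in contrast to the case of odd residue characteristic. We find the exact lists for tame ramification and for potentially good reduction as well.
\end{abstract}

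\tableofcontents

\section{Introduction}

{\bf 1.1 Motivation and strategy:}
Let $C$ be a hyperelliptic curve of genus $g$ over a finite extension $K$ of~$\BQ_p$. For any prime $\ell\ne p$ the Galois group of $K$ acts on the $\ell$-adic Tate module of the jacobian of~$C$. The image of wild inertia is a finite $p$-group, called the \emph{wild monodromy group}; it is the wild part of the obstruction to semistable reduction. We are concerned with two questions about this representation. Which groups occur as wild monodromy groups? And for which $g$ can the representation be absolutely irreducible?

For odd $p$ both answers are governed by the $2g+2$ Weierstrass points. The wild monodromy groups are the $p$-subgroups of~$S_{2g+2}$, and Konstantinou \cite{Kon} has shown that absolute irreducibility is possible only for an explicit set of genera of density zero. For $p=2$ the $\ell$-adic representation can be wildly ramified even if all Weierstrass points are rational. In this article we answer both questions for $p=2$ and all~$g$. The outcome is that for these questions hyperelliptic curves are as general as abelian varieties.

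The reason is that in residue characteristic $2$ the genus of $C$ can be carried by small discs in the $x$-line which contain no branch point. Such a disc is detected by writing the equation of $C$ as a square plus a small remainder. We read this criterion backwards: we prescribe the discs, the approximate square roots and the remainders, compatibly with a given Galois action, and then find one polynomial of degree $2g+1$ that fits all of them. Once the discs account for the whole genus, they determine the Tate module.

\medskip
{\bf 1.2 Overview:}
Let $K$ be a finite extension of $\BQ_2$ with residue field $\BF_q$ and uniformizer~$\pi$, and normalize the valuation by $v(2)=1$. All curves that we construct have the form $y^2+y=f(x)$ with $\deg(f)=2g+1$. Suppose that after a substitution $x=a+\kappa t$ we have $f=s^2+s+\tilde f$, where $v(2s)>0$ and $\tilde f$ is integral with reduction of odd degree $2h+1\ge3$. This exhibits a component of genus $h$ in the reduction of~$C$, and we speak of a \emph{chart} of genus~$h$. Charts of total genus $g$ give an explicit description of the action of inertia (Proposition \ref{TateCharts}).

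\medskip
Our first main result is Theorem \ref{WildClass}. It says that a finite group is the wild monodromy group of a hyperelliptic curve of genus $g$ over some $2$-adic field if and only if it is isomorphic to a $2$-subgroup of the wreath product $Q_8\wr S_g$, where $Q_8$ is the quaternion group. Moreover, each of these groups occurs over a tame extension of any given~$K$. We do not determine which of them occur over $K$ itself.

The necessity of the condition is elementary and holds for all abelian varieties. For the sufficiency we realize the group by an extension with a very small different. Over such an extension the twists of the elliptic curve $\eta^2+\eta=t^3$ can be written down almost as in characteristic~$2$. We place $g$ of these twists at the zeros of a polynomial~$H$, by perturbing a large multiple of $xH(x)^2$ (Construction \ref{Interpol}).

As a consequence, the least common multiple of the ramification indices that are needed for the semistable reduction of hyperelliptic jacobians of dimension~$g$, over all $p$-adic fields for all~$p$, is
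$$2^{3g+v(g!)}\cdot\bigl(\hbox{the odd part of $(2g+2)!$}\bigr)$$
(Corollary \ref{Degree}).

\medskip
Our second main result is a criterion in the style of Eisenstein (Theorem \ref{Eisenstein}). If $f$ is congruent to $x$ modulo $\pi$ and its leading coefficient is a uniformizer, then inertia acts absolutely irreducibly on the Tate module, and even on the $\ell$-torsion, for every odd prime~$\ell$. Thus every genus occurs over every~$K$.

A hyperelliptic curve over $K$ whose Tate module is absolutely irreducible and tamely ramified exists if and only if $2g=\phi(m)$ for an odd integer $m\ge3$ such that $q$ generates $(\BZ/m\BZ)^\times$ (Theorem \ref{TameClass}). One with absolutely irreducible Tate module and potentially good reduction exists if and only if $g$ is a power of~$2$, or $2g+1$ is a prime with primitive root~$q$ (Theorem \ref{GoodClass}).

\medskip
{\bf 1.3 Small genus:}
For $g=1,2,3$ the largest wild monodromy group has order $8$, $128$, $1024$, and the above least common multiple is $24$, $5760$, $322560$, respectively. Genus $3$ is the first in which a hyperelliptic curve with absolutely irreducible Tate module never has potentially good reduction, whatever the $2$-adic base field.

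\medskip
{\bf 1.4 Structure of the paper:}
Chapter \ref{Prelim} collects the tools: monodromy groups in Section \ref{Mono}, charts in Section \ref{Charts}, and three facts on ramification in Section \ref{Ram}.

Chapter \ref{Wild} deals with wild monodromy groups. After the upper bound in Section \ref{Upper}, we produce the local equations in Section \ref{Twists} and merge them into a single polynomial in Section \ref{Inter}. The classification and its corollary follow in Section \ref{Class}.

Chapter \ref{Irred}, which is independent of Chapter \ref{Wild}, deals with irreducibility. Its three sections treat wild ramification, tame ramification, and potentially good reduction. Chapter \ref{Examples} spells out the results for $g\le3$.

\medskip
{\bf 1.5 Relation with other work:}
The finite monodromy groups of abelian varieties were introduced by Grothendieck \cite{SGA7}. Silverberg and Zarhin gave general restrictions on them in \cite{SZ98} and classified them for abelian surfaces in \cite{SZ05}, with examples in equal characteristic. Philip \cite{Philip} proved a realization theorem over number fields and deduced that Minkowski's bound is optimal for abelian varieties of every dimension. For cyclic covers of the line in mixed characteristic, the problem of finding the largest wild monodromy groups was taken up by Lehr and Matignon \cite{LM06} and by Chr\'etien and Matignon \cite{CM}. They obtained maximal groups for certain covers with potentially good reduction, and for curves of genus $2$ when $p=2$. We know of no earlier classification for hyperelliptic curves in any genus $g\ge3$.

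The genera of arbitrary curves with absolutely irreducible Tate module were determined for all $p$ by Konstantinou \cite{Kon}, the necessary conditions being due to A'Campo \cite{ACampo}. The classification for hyperelliptic curves in \cite{Kon}, as well as the restrictions there for potentially good reduction, assume that $p$ is odd. The representations in Theorem \ref{Eisenstein} have Swan conductor~$1$. That this forces a totally wild representation to be irreducible is familiar from Katz's work on Kloosterman sheaves \cite{Katz}. The relation between such representations and the curves $\eta^p-\eta=t^{p^r+1}$ appears in Imai and Tsushima \cite{IT}.

Finding components of the reduction by approximating a polynomial by squares is the method of Lehr \cite{Lehr}, Lehr and Matignon \cite{LM06}, Fiore and Yelton \cite{FY}, and Gehrunger and Pink \cite{GP}. Our charts are a special case of the local equations in \cite[\S3.3]{GP}. The bound on translations in Lemma \ref{Translations} goes back to Lehr and Matignon \cite{LM05}.

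\section{Tate modules and charts}
\label{Prelim}

\subsection{Monodromy groups}
\label{Mono}

Let $K$ be a finite extension of $\BQ_p$ with algebraic closure $\bar K$ and valuation ring~$\CO_K$. We write $G_K\supset I_K\supset P_K$ for its absolute Galois group, inertia group, and wild inertia group, and $G_K^u$ for the ramification groups in the upper numbering. Consider an abelian variety $A$ of dimension $g$ over $K$ and a prime $\ell\ne p$. By \cite[Exp.\,IX, \S\S3--4]{SGA7} we have:

\begin{Prop}\label{SGA}
\begin{enumerate}
\item[(a)] The elements of $I_K$ that act unipotently on $T_\ell(A)$ form an open normal subgroup~$I'$, which is independent of~$\ell$. The abelian variety $A$ is semistable over a finite extension $K'$ if and only if $I_{K'}\subset I'$.
\item[(b)] The characteristic polynomial on $T_\ell(A)$ of any element of $I_K$ has coefficients in~$\BZ$.
\item[(c)] For any integer $n\ge3$ prime to~$p$, the abelian variety $A$ is semistable over $K(A[n])$.
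\end{enumerate}
\end{Prop}

We call $\Phi(A):=I_K/I'$ the \emph{monodromy group} of~$A$, and the image of $P_K$ in it the \emph{wild monodromy group}. A unipotent element of $\GL_{2g}(\BZ_\ell)$ generates a pro-$\ell$ group, and the kernel of reduction modulo $\ell$ is a pro-$\ell$ group. Hence the wild monodromy group is also the image of $P_K$ in $\Aut(T_\ell(A))$ and in $\Aut(A[\ell])$.

For a curve $C$ these notions, and the symbols $T_\ell(C)$ and $\Phi(C)$, refer to its jacobian. We put $V_\ell(C):=T_\ell(C)\otimes\bar\BQ_\ell$ and call the Tate module \emph{absolutely irreducible} if $V_\ell(C)$ is an irreducible representation of~$G_K$. By a \emph{hyperelliptic curve} we mean a smooth projective geometrically connected curve of genus $\ge1$ with a morphism of degree $2$ to~$\BP^1_K$.

\medskip
From now on we have $p=2$, except in Corollary \ref{Degree}. Let $\BF_q$ be the residue field of~$K$. Let $v$ be the valuation of $\bar K$ with $v(2)=1$, let $R$ be its valuation ring, and let $k$ be its residue field. The valuation of a polynomial over $\bar K$ is the least valuation of a coefficient, and square brackets denote reduction from $R$ to~$k$.

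For elements or polynomials over $\bar K$ we write $a\equiv b$ if $v(a-b)>0$. We do not require $a$ and $b$ to be integral, so such congruences may be added, but not in general multiplied. The symbol $O(2^\alpha)$ stands for a term of valuation $\ge\alpha$.

\subsection{Charts}
\label{Charts}

Fix $f\in K[x]$ of degree $2g+1\ge3$, and let $C$ be the smooth projective curve with function field $K(x,y)$, where
$$y^2+y\ =\ f(x).$$
Since this equation is equivalent to $(2y+1)^2=1+4f$, the genus of $C$ is at most~$g$.

\begin{Def}\label{ChartDef}
A \emph{chart} of genus $h\ge1$ is a substitution $x=a+\kappa t$ and $y=s+\eta$, with $a\in\bar K$ and $\kappa\in\bar K^\times$ and $s\in\bar K[t]$, such that $v(2s)>0$ and
$$\tilde f\ :=\ f(a+\kappa t)-s^2-s$$
lies in $R[t]$ and has reduction of degree $2h+1$. Its \emph{disc} is the set $D:=a+\kappa R$.
\end{Def}

In other words, on $D$ we have the approximation by a square $1+4f=(1+2s)^2+4\tilde f$. In the new coordinates the equation of $C$ reads $\eta^2+(1+2s)\eta=\tilde f$. It has coefficients in $R$ and reduces to
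$$\eta^2+\eta\ =\ [\tilde f].$$
This defines an irreducible smooth projective curve $Y_D$ of genus $h$ over~$k$, with a single point $\infty$ above $t=\infty$. It follows that the Gauss valuation of $\bar K(t)$, which depends only on~$D$, has a unique extension $v_D$ to $\bar K(x,y)$, and that the residue field of $v_D$ is $k(Y_D)$.

Let $G_K$ act on $\bar K(x,y)$ by fixing $x$ and~$y$. An element $\sigma$ transforms a chart with disc $D$ into a chart of the same genus with disc~$\sigma D$. If $\sigma\in I_K$, it induces a $k$-isomorphism $k(Y_D)\to k(Y_{\sigma D})$ that respects the points~$\infty$.

\begin{Prop}\label{TateCharts}
Suppose that we are given charts with distinct discs $D_1,\ldots,D_n$, whose genera add up to~$g$. Abbreviate $Y_i:=Y_{D_i}$.
\begin{enumerate}
\item[(a)] The curve $C$ has genus~$g$, and its jacobian has potentially good reduction. If $n=1$, then $C$ itself has potentially good reduction.
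\item[(b)] The group $G_K$ permutes the discs~$D_i$, and for each odd prime $\ell$ there is an $I_K$-equivariant isomorphism $T_\ell(C)\cong\bigoplus_i T_\ell(Y_i)$.
\item[(c)] The group $\Phi(C)$ is the image of $I_K$ in the automorphism group of $\prod_i k(Y_i)$.
\end{enumerate}
\end{Prop}

\begin{Proof}
The Gauss valuations of the finitely many conjugates of the $D_i$ define a normal model of $\BP^1$ over the integers of a finite Galois extension of~$K$. Take its normalization in the function field of~$C$. After enlarging the extension, there is a minimal semistable model of $C$ that dominates this normalization, by Liu \cite[\S2]{Liu}. By uniqueness the Galois group acts on it.

The genus of $C$ is the sum of the geometric genera of the components of the closed fiber and of the first Betti number of the dual graph. The $Y_i$ already contribute $g$ to this sum. Thus $C$ has genus~$g$, all other components are rational, and the dual graph is a tree. In particular every conjugate of a disc $D_i$ is again one of these discs. If $n=1$, contracting the rational components yields a smooth model.

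By \cite[\S9.2 Ex.\,8, \S9.4 Thm.\,1]{BLR} the relative $\Pic^0$ of the semistable model is an abelian scheme, whose geometric closed fiber is the product of the jacobians of the~$Y_i$. Reduction is bijective on torsion points of odd order, and by functoriality it commutes with the Galois action. This proves (a) and (b).

By (a) the group $\Phi(C)$ is the image of $I_K$ in $\Aut(T_\ell(C))$. An automorphism of $Y_i$ that fixes $\infty$ and acts trivially on $T_\ell(Y_i)$ is trivial on the jacobian, into which $Y_i$ embeds with base point~$\infty$. It is therefore the identity, and (c) follows from (b).
\end{Proof}

\subsection{Ramification}
\label{Ram}

The first fact is Herbrand's theorem for extensions that need not be Galois; see the appendix of Deligne \cite{Deligne}.

\begin{Prop}\label{Herbrand}
Let $L/K$ be totally ramified of degree $d>1$ with uniformizer~$w$. For each conjugate $w'\ne w$ put $i(w'):=v(w'/w-1)/v(w)$, and let $\Sigma$ be the sum of these numbers. Then $G_L^u=G_K^{(u+\Sigma)/d}$ for every real number $u$ that exceeds all $i(w')$.
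\end{Prop}

The second is the integrality of the Swan conductor; see Katz \cite[Prop.\,1.9]{Katz}.

\begin{Prop}\label{Swan}
Let $\ell$ be an odd prime, and let $U$ be a finite dimensional representation of $I_K$ over $\bar\BQ_\ell$ or $\bar\BF_\ell$ with open kernel. Let $u>0$ be such that $G_K^u$ fixes no nonzero vector, while $G_K^{u'}$ acts trivially for all $u'>u$. Then the Swan conductor $u\cdot\dim U$ is an integer.
\end{Prop}

The third provides extensions with a given group and a small different~$\FD$.

\begin{Prop}\label{SmallDiff}
Let $\Gamma$ be a finite $2$-group and let $\epsilon>0$. Then there exist a finite tame extension $K'/K$ whose uniformizer has valuation $\le\epsilon$, and a totally ramified Galois extension $L/K'$ with group $\Gamma$ and $v(\FD_{L/K'})\le\epsilon$.
\end{Prop}

\begin{Proof}
Put $K_0:=\BF_q(\!(T)\!)$. Equations $z^2-z=T^{-j}$ with distinct odd $j>0$ realize the quotient of $\Gamma$ by its Frattini subgroup as the group of a totally ramified extension of~$K_0$. The absolute Galois group of $K_0$ has cohomological $2$-dimension $\le1$, so the associated homomorphism lifts to~$\Gamma$, by \cite[I \S3.4, II \S2.2]{Serre}. The image of inertia generates $\Gamma$ modulo the Frattini subgroup and is thus equal to~$\Gamma$. Hence $\Gamma$ is the group of a totally ramified extension of~$K_0$. Let $\Gamma^u$ be its ramification filtration.

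Let $K'$ be obtained from $K$ by adjoining a root of a uniformizer of large odd order, and let $e$ be its ramification index over~$\BQ_2$. We may assume that $\Gamma^e=1$. Since $\CO_{K'}/(2)\cong\BF_q[T]/(T^e)$, Deligne \cite[\S3.5]{Deligne} gives an isomorphism $G_{K'}/G_{K'}^e\cong G_{K_0}/G_{K_0}^e$ that respects the upper numbering. We obtain a totally ramified extension $L/K'$ with the same filtered group~$\Gamma$. Its different has valuation $\frac{1}{e}\int_{-1}^\infty(1-1/|\Gamma^u|)\,du$, which tends to $0$ as $e$ grows.
\end{Proof}

The same proof works with any prime $p$ in place of~$2$.

\section{Wild monodromy groups}
\label{Wild}

\subsection{The upper bound}
\label{Upper}

Fix $g\ge1$ and put $W_g:=Q_8\wr S_g=Q_8^g\rtimes S_g$. Its Sylow $2$-subgroups have order $2^{3g+v(g!)}$. The following is the usual argument of Minkowski.

\begin{Prop}\label{UpperBound}
Let $A$ be an abelian variety of dimension $g$ over~$K$. Then its wild monodromy group is isomorphic to a $2$-subgroup of~$W_g$.
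\end{Prop}

\begin{Proof}
Choose a prime $\ell$ that is congruent to $3$ modulo $8$ and does not divide the degree of some polarization of~$A$. As inertia preserves the Weil pairing, the wild monodromy group embeds into $\Sp_{2g}(\BF_\ell)$. This group has order $\ell^{g^2}\prod_{i=1}^g(\ell^{2i}-1)$, and we have $v(\ell^{2i}-1)=3+v(i)$. Since $\SL_2(\BF_\ell)$ contains~$Q_8$, it follows that $\Sp_{2g}(\BF_\ell)$ contains $W_g$ as a subgroup of odd index. Now apply Sylow's theorem.
\end{Proof}

\subsection{Approximate twists}
\label{Twists}

Let $E$ be the elliptic curve $\eta^2+\eta=t^3$ over~$k$. For each of the eight pairs $(c,b)\in\BF_4^2$ with $b^2+b=c^3$, it has the automorphism $(t,\eta)\mapsto(t+c^2,\,\eta+ct+b)$. These automorphisms form a group with six elements of order~$4$, which is therefore~$Q_8$.

Take $g$ copies of $E$ with coordinates $(t_i,\eta_i)$. We identify $W_g$ with the group of automorphisms $\sigma$ of $\prod_i k(t_i,\eta_i)$ that are given by a permutation $i\mapsto\sigma i$ and by formulas
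\begin{Eq}\label{Action}
\sigma(t_i)\ =\ t_{\sigma i}+c_{\sigma,i}^2,\qquad
\sigma(\eta_i)\ =\ \eta_{\sigma i}+c_{\sigma,i}\,t_{\sigma i}+b_{\sigma,i}
\end{Eq}
with pairs $(c_{\sigma,i},b_{\sigma,i})$ as above. Composing two such automorphisms shows that
\begin{Eq}\label{Cocycle}
c_{\sigma\tau,i}\ =\ c_{\sigma,\tau i}+c_{\tau,i},\qquad
b_{\sigma\tau,i}\ =\ b_{\sigma,\tau i}+b_{\tau,i}+c_{\sigma,\tau i}^2\,c_{\tau,i}.
\end{Eq}

\begin{Ass}\label{Setup}
The field $K$ contains the group $\mu_3$ of third roots of unity, and $L/K$ is a totally ramified Galois extension whose group is a $2$-subgroup $\Gamma\subset W_g$. Both the different $\FD_{L/K}$ and a uniformizer $\pi$ of $K$ have valuation at most $\epsilon:=1/(50g^2)$.
\end{Ass}

We keep this assumption until Theorem \ref{Realize}. We lift the elements $c_{\sigma,i}$ and $b_{\sigma,i}$ to $\{0\}\cup\mu_3\subset K$ without changing their names. All relations between them then hold modulo~$2$. We call a family $z_1,\ldots,z_g\in L$ \emph{equivariant} if $\sigma(z_i)=z_{\sigma i}$ for all $\sigma\in\Gamma$ and all~$i$.

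\begin{Lem}\label{TwistLem}
There exist $\gamma_i,\beta_i\in L$ of valuation $\ge-\epsilon$ and equivariant families $A_i,B_i\in L$ of valuation $\ge-4\epsilon$ with the following properties:
\begin{enumerate}
\item[(a)] For all $\sigma\in\Gamma$ and all $i$ we have
\begin{align*}
\sigma(\gamma_i)&\ =\ \gamma_{\sigma i}+c_{\sigma,i}+O(2^{1-\epsilon}),\\
\sigma(\beta_i)&\ =\ \beta_{\sigma i}+b_{\sigma,i}+c_{\sigma,i}^2\,\sigma(\gamma_i)+O(2^{1-\epsilon}).
\end{align*}
\item[(b)] The polynomials $T:=t+\gamma_i^2$ and $u:=\gamma_it+\beta_i$ satisfy
$$T^3+A_iT+B_i\ \equiv\ t^3+u^2+u.$$
\end{enumerate}
\end{Lem}

\begin{Proof}
The trace maps $\FD_{L/K}^{-1}$ onto~$\CO_K$. Thus there exists $\omega\in L$ with $v(\omega)\ge-\epsilon$ and $\sum_{\tau\in\Gamma}\tau(\omega)=1$. Put
$$\gamma_i\ :=\ \sum_{\tau\in\Gamma}c_{\tau,\tau^{-1}i}\,\tau(\omega),\qquad
\beta_i\ :=\ \sum_{\tau\in\Gamma}b_{\tau,\tau^{-1}i}\,\tau(\omega).$$
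By (\ref{Cocycle}) with $\tau^{-1}i$ in place of~$i$, the following equations hold modulo~$2$:
$$c_{\tau,\tau^{-1}i}\ =\ c_{\sigma\tau,\tau^{-1}i}+c_{\sigma,i},\qquad
b_{\tau,\tau^{-1}i}\ =\ b_{\sigma\tau,\tau^{-1}i}+b_{\sigma,i}+c_{\sigma,i}^2\,c_{\tau,\tau^{-1}i}.$$
Multiplying them by $\sigma\tau(\omega)$ and summing over $\tau$ proves (a).

Next put $A_i^0:=\gamma_i^4+\gamma_i$ and $B_i^0:=\beta_i^2+\beta_i+\gamma_i^3$. In a ring of characteristic~$2$, suppose that $c^4=c$ and $b^2+b=c^3$, and set $\gamma':=\gamma+c$ and $\beta':=\beta+b+c^2\gamma'$. Then $\gamma'^4+\gamma'=\gamma^4+\gamma$ and
$$\beta'^2+\beta'+\gamma'^3\ =\ \beta^2+\beta+c^3+c\gamma'^2+c^2\gamma'+\gamma'^3\ =\ \beta^2+\beta+\gamma^3.$$
These are identities of degree $\le4$ in $\gamma$ and~$\beta$. By (a) they therefore imply that $\sigma(A_i^0)=A_{\sigma i}^0+O(2^{1-4\epsilon})$, and likewise for~$B_i^0$. The families
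$$A_i\ :=\ \sum_{\tau\in\Gamma}\tau\bigl(\omega A^0_{\tau^{-1}i}\bigr),\qquad
B_i\ :=\ \sum_{\tau\in\Gamma}\tau\bigl(\omega B^0_{\tau^{-1}i}\bigr)$$
are equivariant, and they differ from $A_i^0$ and $B_i^0$ by $O(2^{1-5\epsilon})$. In particular they have valuation $\ge-4\epsilon$.

Finally, in characteristic $2$ we have the identity
$$(t+\gamma^2)^3+(\gamma^4+\gamma)(t+\gamma^2)+\beta^2+\beta+\gamma^3\ =\ t^3+(\gamma t+\beta)^2+(\gamma t+\beta)$$
of degree $\le6$ in $\gamma$ and~$\beta$. Hence (b) holds for $A_i^0$ and $B_i^0$ up to $O(2^{1-6\epsilon})$, and for $A_i$ and $B_i$ up to $O(2^{1-7\epsilon})$. As $7\epsilon<1$, we are done.
\end{Proof}

\subsection{Interpolation}
\label{Inter}

Now we choose the places at which the $g$ cubics from Lemma \ref{TwistLem} will appear. Put $\delta:=1/10$, and note that $4\epsilon\le\delta$.

\begin{Lem}\label{Points}
There exists an equivariant family $\rho_i\in\CO_L$, such that the elements $\theta_i:=\rho_i^2$ and the polynomial $H:=\prod_i(x-\theta_i)\in\CO_K[x]$ satisfy $v(H'(\theta_i))\le\delta$ for all~$i$.
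\end{Lem}

\begin{Proof}
Label the $\Gamma$-orbits in $\{1,\ldots,g\}$ by distinct integers $0\le n<g$. In the orbit with label $n$ choose an index~$i$. Let $L_i$ be the fixed field of its stabilizer and $\varpi$ a uniformizer of~$L_i$, and put $\rho_{\sigma i}:=\pi^n\sigma(\varpi)$. The valuation of these elements is $>nv(\pi)$ and $\le(n+1)v(\pi)$.

For indices $i,j$ in different orbits it follows that $v(\rho_i-\rho_j)\le g\epsilon$. The same bound holds for distinct indices in one orbit, because the product of the differences between $\varpi$ and its other conjugates generates $\FD_{L_i/K}$, which divides $\FD_{L/K}$. Since $g\epsilon<v(2)$, we also have $v(\rho_i+\rho_j)=v(\rho_i-\rho_j)$. Therefore $v(H'(\theta_i))\le2g^2\epsilon\le\delta$.
\end{Proof}

Let $K'$ be the tame extension of degree $9$ obtained by adjoining to $K$ all cube roots of its elements. Then $LK'/K'$ is again totally ramified with group~$\Gamma$. Each $L_i/K$ is totally ramified of degree prime to~$3$, so $L_i^\times=K^\times\cdot(L_i^\times)^3$. Hence $H'(\theta_i)$ has a cube root in~$L_iK'$. Choosing one for each orbit we get an equivariant family $\nu_i\in LK'$ with
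$$\nu_i^3\ =\ H'(\theta_i).$$

\begin{Cons}\label{Interpol}
\rm Let $F_\rho,F_A,F_B$ be the polynomials of degree $<g$ with
$$F_\rho(\theta_i)=\rho_i,\qquad F_A(\theta_i)=A_i/\nu_i,\qquad F_B(\theta_i)=B_i$$
for all~$i$. By equivariance they lie in $K'[x]$. The denominators in Lagrange's interpolation formula are the $H'(\theta_i)$, whence
$$v(F_\rho)\ge-\delta,\qquad v(F_A)\ge-3\delta,\qquad v(F_B)\ge-2\delta.$$
Since $v(\pi)\le\delta$, we can choose $\mu\in K$ whose valuation $\Lambda$ satisfies $4\delta<\Lambda\le5\delta$. We put
$$f\ :=\ \mu^{-6}xH^2+\mu^{-3}F_\rho H+\mu^{-2}F_AH+F_B\ \in\ K'[x].$$
This polynomial has degree $2g+1$. We also put $\kappa_i:=\mu^2/\nu_i^2$ and $S_i:=\mu^{-3}\rho_iH$.
\end{Cons}

\begin{Lem}\label{Expand}
Substitute $x=\theta_i+\kappa_iT$ with a polynomial $T\in\bar K[t]$ of valuation $\ge-\delta$. Then, as polynomials in~$t$, we have $v(x-\theta_i)>\delta$ and $v(S_i)\ge-6\delta$ and
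$$f-S_i^2-S_i\ \equiv\ T^3+A_iT+B_i.$$
\end{Lem}

\begin{Proof}
Since $0\le v(\nu_i)\le\delta/3$, we have $v(x-\theta_i)\ge2\Lambda-2\delta>\delta$. For any $F\in\bar K[x]$, Taylor expansion at the integral point $\theta_i$ thus gives
\begin{Eq}\label{Taylor}
v\bigl(F(\theta_i+\kappa_iT)-F(\theta_i)\bigr)\ \ge\ v(F)+2\Lambda-2\delta.
\end{Eq}
Applying this to $F=H/(x-\theta_i)$ shows that
$$H\ =\ H'(\theta_i)\,\kappa_iT\,(1+Z)\ =\ \mu^2\nu_iT\,(1+Z)$$
for a polynomial $Z$ with $v(Z)\ge2\Lambda-3\delta>0$. So after the substitution we have $v(H)\ge2\Lambda-\delta$ and $v(S_i)\ge-\Lambda-\delta\ge-6\delta$.

Because $\rho_i^2=\theta_i$, we have the exact equation
$$f-S_i^2-S_i\ =\ \mu^{-6}(x-\theta_i)H^2+\mu^{-3}(F_\rho-\rho_i)H+\mu^{-2}F_AH+F_B.$$
We go through the four summands, using (\ref{Taylor}) for the last three. The first equals $T^3(1+Z)^2=T^3+O(2^{2\Lambda-6\delta})$. The second has valuation at least
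$$-3\Lambda+(2\Lambda-3\delta)+(2\Lambda-\delta)\ =\ \Lambda-4\delta.$$
The third equals
$$A_iT+A_iTZ+\bigl(F_A-F_A(\theta_i)\bigr)\nu_iT(1+Z)\ =\ A_iT+O(2^{2\Lambda-6\delta}).$$
The fourth equals $B_i+O(2^{2\Lambda-4\delta})$. As $\Lambda>4\delta$, all error terms have positive valuation.
\end{Proof}

\subsection{The classification}
\label{Class}

\begin{Thm}\label{Realize}
Under Assumption \ref{Setup}, let $C$ be the curve $y^2+y=f(x)$ over $K'$ with $f$ from Construction \ref{Interpol}. Then $C$ has genus~$g$. For every odd prime $\ell$ there is an isomorphism $T_\ell(C)\cong T_\ell(E)^g$, under which $I_{K'}$ acts through the surjection $I_{K'}\to\Gal(LK'/K')=\Gamma$ and the inclusion $\Gamma\subset W_g$. In particular $\Phi(C)\cong\Gamma$.
\end{Thm}

\begin{Proof}
For each $i$ define $t_i,\eta_i\in\bar K(x,y)$ by
$$x\ =\ \theta_i+\kappa_i(t_i+\gamma_i^2),\qquad y\ =\ S_i+u_i+\eta_i,\qquad\hbox{where}\quad u_i:=\gamma_it_i+\beta_i.$$
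We view $s_i:=S_i+u_i$ as a polynomial in~$t_i$. Lemma \ref{Expand} applies with $T=t_i+\gamma_i^2$ and shows that $v(2s_i)\ge1-6\delta>0$ and $v(2S_iu_i)\ge1-7\delta>0$. Together with Lemma \ref{TwistLem} (b) it yields
$$f-s_i^2-s_i\ \equiv\ (f-S_i^2-S_i)-u_i^2-u_i\ \equiv\ t_i^3.$$
Thus we have a chart of genus $1$ whose reduction is the $i$-th copy of~$E$. All points $\xi$ in its disc satisfy $v(\xi-\theta_i)>\delta$. On the other hand, for $j\ne i$ we have $v(\theta_i-\theta_j)\le v(H'(\theta_i))\le\delta$. So the $g$ discs are disjoint, and Proposition \ref{TateCharts} applies.

It remains to compute the action of an element of~$I_{K'}$. As the charts are defined over~$LK'$, it depends only on the image $\sigma\in\Gamma$. Abbreviate $j:=\sigma i$ and $c:=c_{\sigma,i}$ and $b:=b_{\sigma,i}$. The families $\theta_i$ and $\kappa_i$ and $S_i$ are equivariant. Therefore
\begin{align*}
\sigma(t_i)&\ =\ t_j+\gamma_j^2-\sigma(\gamma_i)^2,\\
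\sigma(\eta_i)&\ =\ \eta_j+\gamma_jt_j+\beta_j-\sigma(\gamma_i)\,\sigma(t_i)-\sigma(\beta_i).
\end{align*}
By Lemma \ref{TwistLem} (a) the first equation gives $\sigma(t_i)=t_j+c^2+O(2^{1-2\epsilon})$. The second then gives
$$\sigma(\eta_i)-\eta_j\ =\ -ct_j-b-2c^2\sigma(\gamma_i)+O(2^{1-3\epsilon})\ \equiv\ ct_j+b.$$
Thus $\sigma$ acts on the residue fields by the formulas (\ref{Action}), and the theorem follows from Proposition \ref{TateCharts}.
\end{Proof}

\begin{Thm}\label{WildClass}
Let $K$ be any finite extension of $\BQ_2$ and let $g\ge1$. For a finite group $\Gamma$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is isomorphic to the wild monodromy group of an abelian variety of dimension $g$ over some finite extension of~$\BQ_2$.
\item[(b)] $\Gamma$ is isomorphic to a $2$-subgroup of $Q_8\wr S_g$.
\item[(c)] $\Gamma$ is isomorphic to the wild monodromy group of a hyperelliptic curve of genus $g$ over some finite tame extension of~$K$.
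\end{enumerate}
In (c) one can arrange that $\Gamma$ is the whole monodromy group.
\end{Thm}

\begin{Proof}
Clearly (c) implies (a), and (a) implies (b) by Proposition \ref{UpperBound}. Given (b), adjoin $\mu_3$ to $K$ and apply Proposition \ref{SmallDiff}. After this tame extension Assumption \ref{Setup} holds, and Theorem \ref{Realize} yields (c) and the last statement.
\end{Proof}

\begin{Cor}\label{Degree}
Let $C$ run through the hyperelliptic curves of genus $g$ over all finite extensions of $\BQ_p$ for all primes~$p$. Then the least common multiple of the numbers $|\Phi(C)|$ is the product of $2^{3g+v(g!)}$ and the odd part of $(2g+2)!$.
\end{Cor}

\begin{Proof}
First we show that each $|\Phi(C)|$ divides this product. Let $J$ be the jacobian of~$C$, and choose a prime $\ell\ne p$ that is congruent to $3$ modulo~$8$. By Proposition \ref{SGA} (c) the group $\Phi(C)$ is a subquotient of $\Sp_{2g}(\BF_\ell)$. The power of $2$ in its order is thus bounded as in the proof of Proposition \ref{UpperBound}.

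If $p$ is odd, then $\Phi(C)$ is also a subquotient of $\Gal(K(J[4])/K)$. The degree of $K(J[4])$ over $K(J[2])$ is a power of~$2$, and $K(J[2])$ lies in the field generated by the $2g+2$ branch points. This bounds the odd part.

If $p=2$, let $r$ be an odd prime and let $r^a>1$ be its exact power in $|\Phi(C)|$. As the tame quotient of $\Phi(C)$ is cyclic, this group contains an element of order~$r^a$. A lift to $I_K$ has a primitive $r^a$-th root of unity as an eigenvalue, so $r^{a-1}(r-1)\le2g$ by Proposition \ref{SGA} (b). If $a=1$, it follows that $r\le2g+1$. If $a\ge2$, there are at least $r^{a-2}(r-1)\ge a$ multiples of $r$ between $1$ and~$2g$. In both cases $r^a$ divides $(2g+2)!$.

Conversely, the required power of $2$ occurs by Theorem \ref{WildClass}. For an odd prime~$p$, realize a Sylow $p$-subgroup $\Gamma\subset S_{2g+2}$ by a totally ramified extension of $p$-adic fields, as in Proposition \ref{SmallDiff}. Choose a separable polynomial $F$ whose roots form the $\Gamma$-set $\{1,\ldots,2g+2\}$, and let $C$ be the curve $y^2=F(x)$. Then $J[2]$ is the group of even sets of roots modulo complements. Every $\sigma\ne1$ in $\Gamma$ has a cycle $(\xi,\sigma\xi,\sigma^2\xi,\ldots)$ of length $\ge3$ and therefore moves the class of $\{\xi,\sigma\xi\}$. Thus $\Gamma$ is the wild monodromy group of~$C$.
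\end{Proof}

\section{Irreducible Tate modules}
\label{Irred}

In this chapter $K$ is an arbitrary finite extension of $\BQ_2$ with residue field~$\BF_q$, and $\ell$ is an arbitrary odd prime.

\subsection{Wild ramification}

\begin{Thm}\label{Eisenstein}
Let $g\ge1$, and let $f\in\CO_K[x]$ be a polynomial of degree $2g+1$ with $[f]=x$, whose leading coefficient is a uniformizer of~$K$. Let $C$ be the curve $y^2+y=f(x)$.
\begin{enumerate}
\item[(a)] The curve $C$ has genus~$g$. If $g$ is a power of~$2$, it has potentially good reduction.
\item[(b)] Both $V_\ell(C)$ and $T_\ell(C)\otimes\bar\BF_\ell$ are irreducible representations of $I_K$ with Swan conductor~$1$.
\end{enumerate}
\end{Thm}

The proof takes up the rest of this section. Write
$$f\ =\ x-\pi x^{2g+1}+\pi f_1$$
with a uniformizer $\pi$ and a polynomial $f_1\in\CO_K[x]$ of degree $\le2g$. Let $b$ be the coefficient of $x^{2g}$ in~$f_1$. Write $2g=nN$, where $n$ is odd and $N\ge2$ is a power of~$2$, and put $d:=nN^2$. By its Newton polygon the equation
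\begin{Eq}\label{wEq}
w^d(1-w^{N-1})\ =\ \pi
\end{Eq}
has $d$ roots of valuation $\alpha:=v(\pi)/d$, and its other roots are units. Fix a root $w$ of the first kind. Then $L:=K(w)$ is totally ramified of degree $d$ over~$K$ with uniformizer~$w$. Note that $1\ge d\alpha\ge N^2\alpha$.

\begin{Lem}\label{RamL}
For all $u\ge1$ we have $G_L^u=G_K^{(u+N-1)/d}$.
\end{Lem}

\begin{Proof}
The different of $L/K$ is generated by the derivative $dw^{d-1}-(d+N-1)w^{d+N-2}$. Here $d+N-1$ is odd and $v(d)\ge1>(N-1)\alpha$, so its valuation is $(d+N-2)\alpha$. In the notation of Proposition \ref{Herbrand} this means that $\Sigma=N-1$.

It remains to show that $i(w')<1$ for each conjugate $w'=\rho w\ne w$. Suppose that $v(\rho-1)\ge\alpha$. From (\ref{wEq}) we get
$$\frac{\rho^d-1}{\rho-1}\ =\ w^{N-1}\cdot\frac{\rho^{d+N-1}-1}{\rho-1}.$$
The right hand side has valuation $(N-1)\alpha$. But modulo $2$ the polynomial $(X^d-1)/(X-1)$ is divisible by $(X-1)^{N^2-1}$, so the left hand side has valuation $\ge(N^2-1)\alpha$. This is a contradiction.
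\end{Proof}

Choose $y_0\in\bar K$ with $y_0^2+y_0=w^{-1}+b$. Then $v(y_0)=-\alpha/2$, so $L(y_0)/L$ is a ramified quadratic extension with uniformizer~$1/y_0$. Let $\chi\colon G_L\to\{\pm1\}$ be its character. The conjugate of $y_0$ is $y_0'=-1-y_0$, and $y_0'/y_0-1=-(1+2y_0)/y_0$ is again a uniformizer. Thus the ramification break is~$1$, which means that
\begin{Eq}\label{Break}
\chi(G_L^u)\ne\{1\}\quad\Longleftrightarrow\quad u\le1.
\end{Eq}

\begin{Lem}\label{WildChart}
Choose $\lambda\in\bar K$ with $\lambda^{N+1}=w^N$. Then the substitution $x=w^{-N}(1+\lambda t)$ is part of a chart of genus $N/2$. The group $P_L$ preserves its disc $D$ and acts on $T_\ell(Y_D)$ through the scalar character~$\chi$.
\end{Lem}

\begin{Proof}
Abbreviate $z:=\lambda t$. By (\ref{wEq}) we have $\pi x^{2g}=(1-w^{N-1})(1+z)^{nN}$. This is $\equiv1$, and $\pi x^i\equiv0$ for $i<2g$; hence $\pi f_1\equiv b$. It also follows that
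$$x-\pi x^{2g+1}\ =\ w^{-N}(1+z)\bigl(1-(1+z)^{nN}\bigr)+w^{-1}(1+z)(1+z)^{nN}.$$
In $\BZ[z]$ the power $(1+z)^{nN}$ is congruent to $1+z^N$ modulo the ideal $(2,z^{2N})$. Since $v(\lambda)=N\alpha/(N+1)$ and $N\ge2$, each of $2w^{-N}$ and $w^{-N}\lambda^{2N}$ and $w^{-1}\lambda^N$ has positive valuation. With $U:=z/w$ we deduce that
$$f\ \equiv\ w^{-N}(z^N+z^{N+1})+w^{-1}(1+z)+b\ =\ t^{N+1}+U^N+U+y_0^2+y_0.$$
Now put
$$s\ :=\ y_0+\sum_{1\le 2^j<N}U^{2^j}.$$
As $v(U)=-\alpha/(N+1)$, each summand has valuation $\ge-\alpha/2$. Thus $v(2s)>0$, and twice the product of any two summands has positive valuation. Therefore $s^2+s\equiv y_0^2+y_0+U^N+U$, and so $f-s^2-s\equiv t^{N+1}$. This is the desired chart.

Since $N+1$ is odd, every $\sigma\in P_L$ fixes $\lambda$ and hence $t$ and~$U$. If $\chi(\sigma)=1$, it also fixes $\eta=y-s$. Otherwise $\sigma(\eta)=\eta+1+2y_0$, which reduces to $\eta+1$. In that case $\sigma$ induces the hyperelliptic involution of~$Y_D$, which acts by $-1$ on the Tate module.
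\end{Proof}

\noindent{\bf Proof of Theorem \ref{Eisenstein}.}\
By (\ref{wEq}) there is an $n$-th root $\varpi$ of $\pi$ with $w^{N^2}\!/\varpi\equiv1$. As $\sigma$ runs through~$I_K$, the class $[\sigma(w)/w]^{N^2}=[\sigma(\varpi)/\varpi]$ takes $n$ distinct values. Hence so does $[\sigma(w)/w]^{-N}$, and the disc $D=w^{-N}(1+\lambda R)$ has at least $n$ distinct conjugates under~$I_K$. Any $n$ of them have total genus $nN/2=g$, so Proposition \ref{TateCharts} applies. This proves (a) and shows that $T_\ell(C)$ is a direct sum of conjugates of $T_\ell(Y_D)$.

By Lemma \ref{RamL} we have $G_K^{1/(2g)}=G_L^1$, and for any $u'>1/(2g)$ we have $G_K^{u'}=G_L^u$ with $u>1$. By (\ref{Break}) and Lemma \ref{WildChart}, the former group acts on $T_\ell(Y_D)$ through a nontrivial character with values $\pm1$, and the latter groups act trivially. As these groups are normal in~$G_K$, the same is true for each conjugate of $T_\ell(Y_D)$.

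Thus Proposition \ref{Swan} applies with $u=1/(2g)$ to every $I_K$-subrepresentation of $V_\ell(C)$ or of $T_\ell(C)\otimes\bar\BF_\ell$. It shows that the dimension of any such subrepresentation is divisible by~$2g$, and that the whole space has Swan conductor~$1$. This proves (b). \hspace*{\fill}$\square$

\subsection{Tame ramification}

\begin{Prop}\label{TameProp}
Let $m>1$ be a power of an odd prime~$r$, and put $n:=m/r$ and $h:=(r-1)/2$. Let $\pi$ be a uniformizer of~$K$, and let $C$ be the curve $y^2+y=f(x)$ with
$$f\ :=\ xH^2+\pi x^{(n+1)/2}H\qquad\hbox{and}\qquad H\ :=\ (1-\pi^2x^n)^h.$$
Then $C$ has genus $\phi(m)/2$, and it has potentially good reduction if $m=r$. The group $I_K$ acts on $V_\ell(C)$ through its cyclic quotient of order~$m$, by a sum of faithful characters.
\end{Prop}

\begin{Proof}
The degree of $f$ is $2nh+1=\phi(m)+1$. For any $\rho\in\bar K$ with $\rho^m=\pi$ substitute $x=\rho^{-2r}(1+\rho^2t)$. Then $\pi^2x^n=(1+\rho^2t)^n$. As $n$ is odd, it follows that $H=\rho^{r-1}B$ for a polynomial $B\in R[t]$ with $[B]=t^h$. The polynomial $s:=\rho^{-r}H=\rho^{-1}B$ satisfies $v(2s)=1-v(\rho)>0$, and we have
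$$xH^2\ =\ s^2+tB^2,\qquad \pi x^{(n+1)/2}H\ =\ (1+\rho^2t)^{(n+1)/2}s\ \equiv\ s.$$
Thus $f-s^2-s\equiv t^r$, and we have a chart of genus~$h$. Its disc is $\rho^{-2r}(1+\rho^2R)$. Roots of unity of odd order have distinct reductions, so varying $\rho$ yields exactly $n$ discs. Hence Proposition \ref{TateCharts} applies and proves the first assertion.

All these charts are defined over the splitting field of $X^m-\pi$, so $I_K$ acts through its cyclic quotient of order~$m$. An element of order $r$ in this quotient multiplies every $\rho$ by a primitive $r$-th root of unity~$\zeta$. It fixes each disc and the functions $s=\rho^{-r}H$ and~$\eta$, and it multiplies $t$ by~$\zeta^{-2}$. The quotient of the curve $\eta^2+\eta=t^r$ by this automorphism is rational. Hence the element fixes no nonzero vector in $V_\ell(C)$, which means that all characters that occur are faithful.
\end{Proof}

\begin{Thm}\label{TameClass}
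Let $g\ge1$.
\begin{enumerate}
\item[(a)] There exists a hyperelliptic curve of genus $g$ over $K$ whose Tate module is absolutely irreducible and wildly ramified.
\item[(b)] There exists one whose Tate module is absolutely irreducible and tamely ramified if and only if $2g=\phi(m)$ for an odd integer $m\ge3$ such that $q$ generates $(\BZ/m\BZ)^\times$.
\end{enumerate}
\end{Thm}

\begin{Proof}
Part (a) follows from Theorem \ref{Eisenstein}. By \cite[Thm.\,1.1 (i)]{Kon}, the condition in (b) is necessary for the existence of any curve of genus $g$ over $K$ with an absolutely irreducible and tamely ramified Tate module.

Conversely, suppose that it holds. Then $(\BZ/m\BZ)^\times$ is cyclic, so $m$ is a prime power, and we can take $C$ from Proposition \ref{TameProp}. A Frobenius element permutes the eigenspaces of $I_K$ in $V_\ell(C)$ by raising the characters to the power~$q^{\pm1}$. By assumption this permutes the $\phi(m)=2g$ faithful characters transitively. So each occurs exactly once, and no nonzero proper sum of eigenspaces is invariant under~$G_K$.
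\end{Proof}

By \cite[Thm.\,1.1]{Kon} the lists in (a) and (b) coincide with those for arbitrary curves over~$K$.

\subsection{Potentially good reduction}

We begin with a lemma in characteristic~$2$.

\begin{Lem}\label{Translations}
Let $F\in k[t]$ have degree $2g+1$, where $2g=nN$ with $n\ge3$ odd and $N$ a power of~$2$. Then there are at most $N$ elements $a\in k$ for which $F(t+a)-F(t)$ has the form $s^2+s$ with $s\in k[t]$.
\end{Lem}

\begin{Proof}
Any such $s$ has degree $\le g$. The integer $j:=2g+1-N$ is odd and greater than~$g$, so $t^j$ does not occur in $s^2+s$. On the other hand the binomial coefficient $\binom{nN+1}{N}$ is odd. Hence the coefficient of $t^j$ in $F(t+a)-F(t)$ is a polynomial in $a$ of degree exactly~$N$.
\end{Proof}

\begin{Thm}\label{GoodClass}
There exists a hyperelliptic curve of genus $g$ over $K$ with potentially good reduction and absolutely irreducible Tate module if and only if
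\begin{enumerate}
\item[(a)] $g$ is a power of~$2$, including $g=1$, or
\item[(b)] $2g+1$ is a prime and $q$ is a primitive root modulo $2g+1$.
\end{enumerate}
\end{Thm}

\begin{Proof}
In case (a) such a curve is given by Theorem \ref{Eisenstein}. In case (b) it is given by Proposition \ref{TameProp} with $m=2g+1$ and the proof of Theorem \ref{TameClass}.

Conversely let $C$ be such a curve, and assume that $2g=nN$ with $n\ge3$ odd and $N$ a power of~$2$. Put $V:=V_\ell(C)$. Choose a finite Galois extension $K'/K$ over which $C$ has good reduction, and let $Y$ be the geometric closed fiber. Then $\Aut(Y)$ embeds into $\GL(V)$ and contains the image of~$I_K$. The hyperelliptic involution of $C$ reduces to an automorphism $\iota$ that acts by $-1$ on~$V$. Thus $\iota$ is central, and $Y/\langle\iota\rangle$ is rational.

The commutator of a Frobenius element of $K'$ with any element of $G_K$ lies in $I_{K'}$ and hence acts trivially. By Schur's lemma this Frobenius element acts as a scalar. Thus $Y$ is supersingular and has $2$-rank~$0$. By the Deuring--Shafarevich formula $\iota$ then has a single fixed point. So $Y$ has an equation $\eta^2+\eta=F(t)$ with $F\in k[t]$ of degree $2g+1$.

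Every automorphism of $Y$ induces a substitution $t\mapsto\zeta t+a$ such that $F(\zeta t+a)-F(t)$ has the form $s^2+s$ with $s\in k[t]$. Comparing leading terms shows that $\zeta^{2g+1}=1$. Let $\Gamma\subset\Aut(Y)$ be generated by $\iota$ and the image of~$I_K$. Then $\bar\Gamma:=\Gamma/\langle\iota\rangle$ is an extension of a group $\mu_m\subset k^\times$ with $m\mid 2g+1$ by a group $\Delta$ of translations. The order $e$ of $\Delta$ is a power of~$2$, and $e\le N$ by Lemma \ref{Translations}. Thus $2g=ce$ for an integer $c\ge3$. As $\mu_m$ acts freely on the nonzero elements of~$\Delta$, we have $m\mid e-1$. Together with $m\mid ce+1$ this implies that $m\le c+1$.

Since $V$ is irreducible and $G_K/I_K$ is procyclic, the restriction of $V$ to $I_K$ is multiplicity free; see \cite[Lemma 2.1]{Kon}. Hence $V$ is a sum of distinct irreducible representations of $\Gamma$ on which $\iota$ acts by~$-1$. The squares of the dimensions of all such representations add up to $|\Gamma|-|\bar\Gamma|=me$. Their number is the difference between the numbers of conjugacy classes of $\Gamma$ and~$\bar\Gamma$. It is therefore at most the number of conjugacy classes of~$\bar\Gamma$, which is $m+(e-1)/m$. The Cauchy--Schwarz inequality now gives
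$$c^2e^2\ =\ (\dim V)^2\ \le\ e\,(m^2+e-1)\ \le\ e\,(c^2+2c+e).$$
Thus $e\le(c^2+2c)/(c^2-1)$, and this is less than $2$ because $c\ge3$.

Therefore $e=1$ and $\Gamma\cong\langle\iota\rangle\times\mu_m$, and $V$ is a sum of $2g$ distinct characters of~$\mu_m$. The group $\bar\Gamma\cong\mu_m$ is a tame quotient of~$I_K$, so a Frobenius element acts on it by the $q$-th power map. By irreducibility the $2g$ characters form a single orbit under this map. Hence the order of $q$ modulo $m$ is at least~$2g$. Since $m$ divides $2g+1$, this is possible only in case (b).
\end{Proof}

\section{Examples}
\label{Examples}

\subsection{Genus 1 and 2}

For $g=1$ Theorem \ref{WildClass} recovers the familiar list consisting of the cyclic groups of order $1$, $2$, $4$ and~$Q_8$, and the number in Corollary \ref{Degree} is~$24$. Over $\BQ_2$ the simplest curve in Theorem \ref{Eisenstein} is $y^2+y=2x^3+x$. With $X=2x$ and $Y=2y+1$ it becomes $Y^2=X^3+2X+1$, and its conductor exponent at $2$ is $2g+1=3$.

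For $g=2$ the group $W_2$ is itself a $2$-group, of order $128$, and all its subgroups occur. The number in Corollary \ref{Degree} is $2^7\cdot45=5760$. In both genera this number is Minkowski's bound for the finite subgroups of $\GL_{2g}(\BQ)$.

\subsection{Genus 3}

Here the wild monodromy groups are the subgroups of $(Q_8\wr S_2)\times Q_8$, which has order $1024$. The number in Corollary \ref{Degree} is $2^{10}\cdot315=322560$. This is one ninth of Minkowski's bound for $\GL_6(\BQ)$; the two numbers differ only at the prime~$3$.

Since $2$ is a primitive root modulo~$9$, both cases of Theorem \ref{TameClass} occur over~$\BQ_2$. The curves
$$y^2+y\ =\ 2x^7+x\qquad\hbox{and}\qquad y^2+y\ =\ x(1-4x^3)^2+2x^2(1-4x^3)$$
have absolutely irreducible Tate modules. Each has three charts of genus~$1$, which are permuted transitively by inertia. The first is wildly ramified with conductor exponent~$7$. The second is tamely ramified with a cyclic monodromy group of order~$9$.

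Finally, no power of $2$ is a primitive root modulo~$7$. By Theorem \ref{GoodClass}, a hyperelliptic curve of genus $3$ with potentially good reduction over a $2$-adic field therefore never has an absolutely irreducible Tate module.

\end{document}
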